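\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\bk}{\mathbf k}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{system}[theorem]{System}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[More determining modes than degrees of freedom]{More determining modes than degrees of freedom for the steadily forced Navier--Stokes equations}
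\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Is the number of determining modes of the periodic two-dimensional Navier--Stokes equations with a time-independent force bounded, like the dimension of the attractor, by $G^{2/3}$ up to logarithms? Here $G$ is the Grashof number. We show that it is not. There are smooth forces with two stationary solutions whose first $cG^{4/5}$ modes coincide. Moreover, for a generic fixed unidirectional force in $L^2$, more than $G^{4/5-\epsilon}$ modes are needed along a sequence of viscosities tending to zero. The stationary solutions come from an inverse problem: we prescribe one observation, and use a determining map to select a viscosity that is consistent with it. We also prove that the exponent $4/5$ is optimal for flows that are periodic in one direction at the scale of the observations.
\end{abstract}

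\maketitle

\section{Introduction}

A viscous fluid is expected to have finitely many degrees of freedom. In two dimensions, Kraichnan's theory \cite{Kr} predicts about $G^{2/3}$ of them, where $G$ is the Grashof number. There are two classical ways to make this count rigorous. One is the dimension of the global attractor. The other, due to Foias and Prodi \cite{FP}, is the number of low Fourier modes whose long-time behavior determines that of the whole flow. The second count is the one that matters in data assimilation, since no algorithm can distinguish two flows that produce the same data.

For the first count the prediction is known to be correct. In the periodic case the dimension is at most $CG^{2/3}(1+\log G)^{1/3}$ \cite{CFT}, and it is at least $cG^{2/3}$ for suitable Kolmogorov forces \cite{Liu}. For the second count, the estimates of \cite{FMTT} were improved by Jones and Titi \cite{JT} to $CG$. Ilyin and Titi \cite{IT} drew attention to the gap between the two bounds, and closed it for the equations with linear damping. Cheskidov and Dai \cite[Conjecture 1.1]{CD} record the conjecture that $G^{2/3}$ modes are determining for two-dimensional turbulent flows, and improve on the linear bound for solutions that are not highly intermittent. The question we study is whether the gap is an artifact of the estimates:
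\begin{quote}
\emph{For a time-independent force, is the number of determining modes at most $G^{2/3}$, up to logarithms?}
\end{quote}

A scaling heuristic indicates where to look for a counterexample. A shear layer of width $r$ can be unstable to waves of length comparable to $r$ once its velocity is of order $\nu/r$. Maintaining it takes a force of size $\nu^2r^{-3}$ on a strip of area $r$, so that $G\sim r^{-5/2}$. A wave train along the layer can be translated without changing any mode with $|\bk|\ll r^{-1}$, and there are $r^{-2}\sim G^{4/5}$ such modes.

\subsection{Overview of Results}
We answer the question in the negative. Theorem~\ref{thm:smooth} gives smooth forces with arbitrarily large $G$ for which two distinct stationary solutions share their first $cG^{4/5}$ modes. Theorem~\ref{thm:fixed} shows that the force need not depend on the viscosity. For a generic unidirectional force in $H^s$, $0\le s<\frac12$, the number of determining modes exceeds $G^{4/(5+2s)}$, up to an arbitrarily slowly decaying factor, along a sequence $\nu\to0$. All these exponents are larger than $2/3$, so the ratio of the number of determining modes to the dimension of the attractor can grow like a power of $G$. We know of no earlier lower bound for time-independent forces that exceeds the order $G^{2/3}$ supplied by Kolmogorov flows.

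Our formulation of the stationary problem follows the work of Biswas and Hudson \cite{BH} on viscosity estimation (see \cite{MSW} for recent developments). They made the viscosity an argument of the determining map of \cite{FJKT}, which sends data to the solution of an equation with data feedback \cite{AOT}. They then recovered the viscosity by requiring that this solution reproduce the data. We cast our bifurcation argument in that form. We prescribe one nonzero number as the observation of a mode with high wave number, and solve for a viscosity at which the feedback vanishes.

Several other ingredients are classical. The linear mechanism is Rayleigh's instability of a broken-line shear layer \cite{Ra,DR}. Secondary flows bifurcating from a forced shear flow go back to \cite{MS,Yu}, and our reduction to a scalar equation is of Lyapunov--Schmidt type. The argument of Lemma~\ref{lem:instability} is standard in the theory of stable manifolds \cite{He}.

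Section~\ref{sec:prelim} fixes notation. We construct the determining map in Section~\ref{sec:map} and solve the inverse problem in Section~\ref{sec:inverse}. The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:sharp} contains matching upper bounds in the symmetry class of our examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Navier--Stokes equations and their functional form}
Let $\Omega=(\R/2\pi\Z)^2$, with coordinates $(x,y)$. Let $H$ and $V$ be the spaces of divergence-free, mean-zero vector fields in $L^2$ and $H^1$, and write $|\cdot|$ for the $L^2(\Omega)$ norm. The Stokes operator is $A=-\Delta$, and $B(u,v)$ is the Leray projection of $(u\cdot\nabla)v$.

\begin{system}[Navier--Stokes]
Given $\nu>0$ and a time-independent force $f\in H$,
\begin{equation}\label{nse}
\frac{du}{dt}+\nu Au+B(u,u)=f .
\end{equation}
\end{system}

The Grashof number is $G=|f|/\nu^2$. We use the following standard facts \cite{Te,IT}. The solution operators $S(t)$ are $C^1$ maps of $H$. Each solution is bounded in $V$ for $t\ge1$, and
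\begin{equation}\label{avg}
\limsup_{t\to\infty}\ \nu\int_t^{t+1/\nu}|Au|^2\,dt'\le2\nu^2G^2 .
\end{equation}
Unless a dependence is indicated, $C$ denotes an absolute constant.

\subsection{Global attractor and determining modes}
System \eqref{nse} has a global attractor $\mathcal A$, which contains all stationary solutions. By \cite{CFT}, for $G\geq1$ its fractal dimension satisfies
\begin{equation}\label{cft}
\dim\mathcal A\le CG^{2/3}(1+\log G)^{1/3}.
\end{equation}
Let $P_N$ be the projection onto the Fourier modes with $|\bk|<N$.

\begin{definition}[Determining modes]
We call $N$ \emph{determining} for $(f,\nu)$ if any two solutions of \eqref{nse} with $|P_N(u-v)|\to0$ as $t\to\infty$ satisfy $|u-v|\to0$. The number of determining modes, $m(f,\nu)$, is the least value of $\dim P_NH$ over all determining $N$.
\end{definition}

The usual definition also lets $v$ have a force that converges to $f$. This can only increase $m$, so our lower bounds apply to it as well. Counting lattice points gives the following.

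\begin{fact}\label{fact}
If an integer $K\ge3$ is not determining, then $m(f,\nu)\ge K^2$.
\end{fact}

\subsection{Unidirectional forces}
Let $f=(F(y),0)$, where $F\in L^2$ has mean zero, and let $U$ be the mean-zero solution of $-U''=F$. Then $u_*=(U/\nu,0)$ is a stationary solution, the \emph{laminar flow}. Write $u=u_*+\nu(\phi_y,-\phi_x)$. Given $r,\sigma>0$ and $y_0,U_0\in\R$, introduce the variables
\[
x=rX+U_0t/\nu,\qquad y=y_0+rY,\qquad t=r^2\tau/\nu,
\]
and set
\begin{equation}\label{scaling}
\cU(Y)=\frac{U(y_0+rY)-U_0}{\sigma r^2},\qquad a=\frac{\sigma r^3}{\nu^2}.
\end{equation}
The profile $\cU$ is defined on a circle of length $2\pi/r$. With $\{g,h\}=g_Yh_X-g_Xh_Y$, the vorticity form of \eqref{nse} becomes
\begin{equation}\label{pert}
\partial_\tau\Delta\phi+\{\phi,\Delta\phi\}=\cL_a\phi:=\Delta^2\phi-a\,(\cU\Delta\phi_X-\cU''\phi_X).
\end{equation}
For a fixed force, the viscosity enters only through $a$.

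Put $D=\kappa^2-\partial_Y^2$. The function $h(Y)e^{i\kappa(X-ac\tau)}$ solves the linearization of \eqref{pert} exactly when $h$ solves the Orr--Sommerfeld equation
\begin{equation}\label{os}
D^2h+i\kappa a\big((\cU-c)Dh+\cU''h\big)=0 .
\end{equation}
For $\kappa>0$, this mode grows if $\im c>0$.

\subsection{Standard Inequalities}
We work on $\R$ or on a circle of length at least $1$, with $\kappa\ge\frac12$. Let $\|g\|_\kappa^2=\|g'\|_{L^2}^2+\kappa^2\|g\|_{L^2}^2$, and let $\|\cdot\|_{\kappa,*}$ be the dual norm on $H^{-1}$. If $\delta_j$ is the Dirac mass at $j$, then
\begin{equation}\label{agmon}
\|g\|_{H^1}\le2\|g\|_\kappa,\qquad \|g\|_{L^\infty}\le C\kappa^{-1/2}\|g\|_\kappa,\qquad \|\delta_j\|_{\kappa,*}\le C\kappa^{-1/2}.
\end{equation}
For a distribution $E$, let $\tn E$ be the least constant such that $|\langle E,gh\rangle|\le\tn E\,\|g\|_{H^1}\|h\|_{H^1}$. Since $H^1$ is an algebra,
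\begin{equation}\label{mult}
\tn{g'}+\tn g\le C\|g\|_{L^2},\qquad \tn g\le\|g\|_{L^\infty}.
\end{equation}

We also use the generalized Gr\"onwall lemma of \cite{JT}; see \cite[Lemma 2.1]{IT}. Let $\xi\ge0$ satisfy $\xi'+b\xi\le e$. Suppose that, over intervals $[t,t+T]$ of a fixed length and as $t\to\infty$, the averages of $b$ have positive lower limit, those of $b^-$ stay bounded, and those of $e^+$ tend to zero. Then $\xi\to0$.

\section{Determining Map}\label{sec:map}

Our model profile is the broken line $\cB(Y)=\max\{-1,\min\{Y,1\}\}$ on $\R$, for which $\cB''=\delta_{-1}-\delta_1$. Its instability is governed by the two values $h(\pm1)$. We first show that the same is true of nearby profiles.

\begin{definition}[Admissible profile]
Let $R\ge2$ and $0<\eta<\frac12$. A real function $\cU\in H^2$ on a circle of length greater than $4R$ is \emph{$(R,\eta)$-admissible} if
\[
\sup_{|Y|\le2R}|\cU-\cB|<\eta\quad\text{and}\quad\tn E<\eta,\qquad\text{where }E=\cU''-\delta_{-1}+\delta_1 .
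\]
\end{definition}

For such a profile, or for $\cU=\cB$ on $\R$ with $E=0$, define
\[
L^0=D^2+i\kappa a\big((\cU-c)D+E\big).
\]
Then \eqref{os} reads
\begin{equation}\label{os2}
L^0h=i\kappa a\big(h(1)\delta_1-h(-1)\delta_{-1}\big).
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $\kappa\ge\frac12$, $\im c\ge0$, $a>0$ and $16a\tn E\le1$. Then $L^0:H^3\to H^{-1}$ is invertible, and
\begin{equation}\label{inv}
\|(L^0)^{-1}g\|_\kappa\le2\kappa^{-2}\|g\|_{\kappa,*}.
\end{equation}
For $j,l\in\{1,-1\}$ define
\[
h_j=j\,i\kappa a\,(L^0)^{-1}\delta_j,\qquad M_{lj}=h_j(l),\qquad d(a,\kappa,c)=\det(I-M).
\]
Then $|M_{lj}|\le Ca\kappa^{-2}$, and \eqref{os} has a nonzero solution if and only if $d=0$.
\end{lemma}

\begin{proof}
Let $T=D+i\kappa a(\cU-c)$. Because $\cU$ is real,
\begin{equation}\label{coercive}
\re\langle Tg,\bar g\rangle=\|g\|_\kappa^2+\kappa a\,\im c\,\|g\|_{L^2}^2 .
\end{equation}
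Hence $\|T^{-1}g\|_\kappa\le\|g\|_{\kappa,*}$, however large $\cU$ may be. Also, $\|D^{-1}g\|_\kappa\le\kappa^{-2}\|g\|_\kappa$. Factor
\[
L^0=TD\,(I+i\kappa aD^{-1}T^{-1}E).
\]
The operator $i\kappa aD^{-1}T^{-1}E$ maps $H^1$ into $H^3$. By \eqref{agmon}, its norm with respect to $\|\cdot\|_\kappa$ is at most $4a\kappa^{-1}\tn E\le\frac12$. This proves invertibility and \eqref{inv}, and the bound on $M$ then follows from \eqref{agmon}. Finally, \eqref{os2} says that $h=h(1)h_1+h(-1)h_{-1}$. Evaluating at $\pm1$ gives the last claim.
\end{proof}

Suppose that $\cU$ is odd and $c$ is purely imaginary or zero. Then $L^0$ commutes with the map $h(Y)\mapsto\overline{h(-Y)}$, which exchanges $h_1$ and $h_{-1}$. Writing $\alpha=M_{1,1}$ and $\beta=M_{1,-1}$, we get
\begin{equation}\label{sym}
M_{-1,-1}=\bar\alpha,\qquad M_{-1,1}=\bar\beta,\qquad d=|1-\alpha|^2-|\beta|^2\in\R .
\end{equation}

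The next lemma recovers Rayleigh's inviscid values as $a\to\infty$, uniformly in the wave number. Its proof is in the Appendix.

\begin{lemma}\label{lem:rayleigh}
For $\cU=\cB$, $c=0$, $\kappa\ge\frac12$ and $a\ge1$,
\[
\Big|\alpha-\frac1{2\kappa}\Big|+\Big|\beta-\frac{e^{-2\kappa}}{2\kappa}\Big|\le Ca^{-1/2}.
\]
\end{lemma}

We can now choose all the constants of the construction.

\begin{lemma}\label{lem:constants}
There are absolute constants $\kappa_*\in(\frac12,1)$, $0<a_0<a_1$, $a_2\in\{a_0,a_1\}$, $R$ and $\eta$, with $16a_1\eta\le1$, such that the following hold for every $(R,\eta)$-admissible $\cU$.
\begin{enumerate}
\item[(i)] If $\cU$ is odd, $c=0$ and $a\in[a_0,a_1]$, then $\re(\alpha-\beta)<1$ at $\kappa=\kappa_*$, and $|\alpha|+|\beta|<1$ at $\kappa=n\kappa_*$ for every integer $n\ge2$.
\item[(ii)] If $\cU$ is odd, then $d(a_0,\kappa_*,0)$ and $d(a_1,\kappa_*,0)$ have opposite signs.
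\item[(iii)] Whether or not $\cU$ is odd, $d(a_2,\kappa_*,c)=0$ for some $c$ with $\im c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with $\cU=\cB$. By Lemma~\ref{lem:rayleigh}, as $a\to\infty$,
\[
d(a,\kappa,0)\to d_\infty(\kappa)=\frac{(2\kappa-1)^2-e^{-4\kappa}}{4\kappa^2}.
\]
The function $d_\infty$ changes sign at the root $\bar\kappa\in(\frac12,1)$ of $2\kappa=1+e^{-2\kappa}$. The function $a\mapsto d(a,\bar\kappa,0)$ is real analytic on $(0,\infty)$, and it tends to $1$ as $a\to0$ by Lemma~\ref{lem:apriori}. So we can choose $a_0\geq1$ with $d(a_0,\bar\kappa,0)\ne0$, and so large that the error in Lemma~\ref{lem:rayleigh} is at most $\frac1{10}$ for all $a\ge a_0$.

By continuity in $\kappa$, there is $\kappa_*\in(\frac12,1)$ near $\bar\kappa$ for which $d(a_0,\kappa_*,0)$ and $d_\infty(\kappa_*)$ have opposite signs. Then (ii) holds for a large $a_1$. Since
\[
\frac{1-e^{-2\kappa}}{2\kappa}<0.64\quad(\kappa\ge\tfrac12),\qquad\frac{1+e^{-2\kappa}}{2\kappa}<0.57\quad(\kappa\ge1),
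\]
the inequalities in (i) hold with $0.74$ in place of $1$.

Let $a_2\in\{a_0,a_1\}$ be the value at which $d(a_2,\kappa_*,0)<0$. For $c=i\lambda$ with $\lambda\ge0$, the determinant is real and continuous in $\lambda$. By \eqref{coercive}, $T^{-1}\delta_j\to0$ in $L^2$ as $\lambda\to\infty$, so $d\to1$. Thus $d(a_2,\kappa_*,\cdot)$, which is holomorphic in the upper half-plane, has an isolated zero there. Fix a small circle $\Gamma$ in the upper half-plane that encloses this zero and on which $d\ne0$.

To pass to admissible profiles, we claim that $M[\cU]-M[\cB]\to0$ as $R\to\infty$ and $\eta\to0$. The convergence is uniform over admissible $\cU$, $a\in[a_0,a_1]$, $\kappa\in\{\kappa_*,2\kappa_*,\dots\}$ and $c\in\Gamma\cup\{0\}$. Since $|M_{lj}|\le Ca_1\kappa^{-2}$, it suffices to consider one $\kappa$ at a time.

Let $h_j\in H^3(\R)$ be the function associated with $\cB$ in Lemma~\ref{lem:apriori}. Let $\chi$ be a cutoff supported in $(-2R,2R)$ and equal to $1$ on $[-R,R]$, with derivatives bounded independently of $R$. Regarding $\chi h_j$ as a function on the circle, we have
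\[
L^0_\cU(\chi h_j)-j\,i\kappa a\,\delta_j=[L^0_\cB,\chi]h_j+i\kappa a(\cU-\cB)D(\chi h_j)+i\kappa aE\chi h_j .
\]
The $H^{-1}$ norm of the right side is at most a constant, depending on $\kappa$ and $a_1$, times
\[
\|h_j\|_{H^3(|Y|\ge R)}+\eta\|h_j\|_{H^3(\R)}.
\]
This tends to zero uniformly, because $h_j\in H^3(\R)$ depends continuously on $(a,c)$ in a compact set. The claim now follows from \eqref{inv} and \eqref{agmon}. For large $R$ and small $\eta$ it gives (i) and (ii), and Rouch\'e's theorem on $\Gamma$ gives (iii).
\end{proof}

These constants are fixed from now on, and ``admissible'' means $(R,\eta)$-admissible.

Let $\cU$ be odd and admissible. We consider real functions
\[
\phi=\sum_{n\in\Z}\phi_n(Y)e^{in\kappa_*X}
\]
of mean zero that satisfy $\phi(-X,-Y)=\phi(X,Y)$, that is, $\phi_n(-Y)=\overline{\phi_n(Y)}$. Let $\mathcal X$ and $\mathcal Y$ be the subspaces of $H^3$ and $H^{-1}$ with these properties. Both $\cL_a$ and $\phi\mapsto\{\phi,\Delta\phi\}$ map $\mathcal X$ into $\mathcal Y$. We observe the single real number
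\[
\ell(\phi)=\re\phi_1(1),
\]
and feed it back through
\[
q=-2\kappa_*\sin(\kappa_*X)\big(\delta_1(Y)-\delta_{-1}(Y)\big)\in\mathcal Y,\qquad q_1=i\kappa_*(\delta_1-\delta_{-1}).
\]

\begin{system}[Stationary Navier--Stokes with data feedback]
Given $a\in[a_0,a_1]$ and a datum $p\in\R$, find $\phi\in\mathcal X$ such that
\begin{equation}\label{feedback}
\cL_a\phi-\{\phi,\Delta\phi\}=a\big(p-\ell(\phi)\big)q .
\end{equation}
\end{system}

\begin{definition}[Determining Map]
The determining map sends $(a,p)$ to the small solution $\W(a,p)$ of \eqref{feedback}.
\end{definition}

\begin{theorem}\label{thm:map}
Let $\cU$ be odd and admissible. There is $p_0>0$, depending on $\cU$, such that $\W$ is well defined and continuous on $[a_0,a_1]\times[-p_0,p_0]$. Uniformly in $a$, we have $\|\W(a,p)\|_{H^3}=O(|p|)$ and
\begin{equation}\label{expansion}
p-\ell(\W(a,p))=\frac{d(a,\kappa_*,0)}{1-\re(\alpha-\beta)}\,p+O(p^2),
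\end{equation}
where $\alpha$ and $\beta$ are evaluated at $(a,\kappa_*,0)$.
\end{theorem}

\begin{proof}
We first solve the linear equation $\cL_a\phi+a\ell(\phi)q=apq$, one harmonic at a time.

For $n=0$ it reads $\phi_0''''=0$, so $\phi_0=0$.

For $n\ge2$, the function $\phi_n$ solves \eqref{os2} with $\kappa=n\kappa_*$ and $c=0$. Hence $z=\phi_n(1)$ satisfies $z=\alpha z+\beta\bar z$. By Lemma~\ref{lem:constants}(i), $z=0$, and so $\phi_n=0$.

For $n=1$, put $z=\phi_1(1)$ and $\zeta=p+i\im z$. The equation is
\[
L^0\phi_1=i\kappa_*a\,(\zeta\delta_1-\bar\zeta\delta_{-1}),
\]
so the feedback replaces $\re z$ by the datum. Therefore $\phi_1=\zeta h_1+\bar\zeta h_{-1}$ and $z=\alpha\zeta+\beta\bar\zeta$. Taking imaginary and real parts,
\begin{align*}
\big(1-\re(\alpha-\beta)\big)\im z&=\im(\alpha+\beta)\,p,\\
\re z&=\re(\alpha+\beta)\,p-\im(\alpha-\beta)\,\im z .
\end{align*}
By Lemma~\ref{lem:constants}(i), these equations determine $z$. Using \eqref{sym}, they give
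\begin{equation}\label{linear}
p-\ell(\phi)=\frac{|1-\alpha|^2-|\beta|^2}{1-\re(\alpha-\beta)}\,p .
\end{equation}

Taking $p=0$, we see that the operator $\Lambda_a=\cL_a+aq\ell:\mathcal X\to\mathcal Y$ is injective. It is a compact perturbation of the isomorphism $\Delta^2$, so it is invertible. It depends continuously on $a$, so its inverse is bounded uniformly on $[a_0,a_1]$. Equation \eqref{feedback} is equivalent to
\[
\phi=\Lambda_a^{-1}\big(apq+\{\phi,\Delta\phi\}\big),
\]
and the bilinear map $(\phi,\psi)\mapsto\{\phi,\Delta\psi\}$ is bounded from $\mathcal X\times\mathcal X$ to $\mathcal Y$. For small $|p|$, the contraction principle gives a unique small solution, continuous in $(a,p)$, of the form $ap\Lambda_a^{-1}q+O(p^2)$. Now \eqref{expansion} follows from \eqref{linear}.
\end{proof}

\section{The Viscosity Selection Inverse Problem}\label{sec:inverse}

In general $\W(a,p)$ does not solve the Navier--Stokes equations, because of the feedback term. That term vanishes precisely when the solution reproduces the datum. As in \cite{BH}, this is an equation for the viscosity.

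\begin{problem}\label{pb}
Given $p\ne0$, find $a\in[a_0,a_1]$ at which the loss $|p-\ell(\W(a,p))|$ is zero.
\end{problem}

To state the consequences in the original variables, we name the forces to which the construction applies.

\begin{definition}[Layer]
Let $K\ge3$ be an integer, let $\sigma>0$, and put $r=\kappa_*/K$. We say that $F$ has a \emph{$(K,\sigma)$-layer} if the profile $\cU$ in \eqref{scaling} is admissible for some $y_0$ and $U_0$. The layer is \emph{odd} if $F$ is odd and we may take $y_0=U_0=0$.
\end{definition}

With this choice of $r$, period $2\pi/\kappa_*$ in $X$ corresponds to period $2\pi/K$ in $x$.

\begin{theorem}\label{thm:inverse}
Suppose that $F$ has an odd $(K,\sigma)$-layer. Then Problem~\ref{pb} has a solution $a$ for every sufficiently small $p\ne0$. For $\nu=(\sigma r^3/a)^{1/2}$, System \eqref{nse} has stationary solutions $u$ and $v$, of period $2\pi/K$ in $x$, with
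\[
u\ne v,\qquad P_Ku=P_Kv .
\]
As $p\to0$, both $u-u_*$ and $v-u_*$ tend to zero in $H^2$.
\end{theorem}

\begin{proof}
By \eqref{expansion} and Lemma~\ref{lem:constants}(i)--(ii), for small $p\ne0$ the continuous function $a\mapsto p-\ell(\W(a,p))$ has opposite signs at $a_0$ and $a_1$. So it vanishes at some $a$. There, $\phi=\W(a,p)$ is a stationary solution of \eqref{pert}, and it defines a stationary solution $u\in H^2$ of \eqref{nse}.

The force does not depend on $x$, so $v(x,y)=u(x+\pi/K,y)$ is also a stationary solution. Every wave vector present in $u-v$ has first component equal to an odd multiple of $K$, so $P_K(u-v)=0$. Since $\re\phi_1(1)=p\ne0$, the first harmonic is present, and $u\ne v$. The last assertion holds because $\|\phi\|_{H^3}=O(|p|)$.
\end{proof}

\section{Lower Bounds for the Number of Determining Modes}\label{sec:lower}

Oddness was used to make the secondary flow stationary. Without it, we still obtain a pair of time-dependent solutions.

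\begin{lemma}\label{lem:instability}
Suppose that $F$ has a $(K,\sigma)$-layer, and let $\nu=(\sigma r^3/a_2)^{1/2}$. Then \eqref{nse} has solutions $u$ and $v$, of period $2\pi/K$ in $x$, such that $P_Ku(t)=P_Kv(t)$ for all $t\ge0$, while $|u-v|\not\to0$.
\end{lemma}

\begin{proof}
Let $H_K\subset H$ be the invariant subspace of fields with period $2\pi/K$ in $x$, and let $S$ be the restriction of $S(1)$ to $H_K$. By Lemmas~\ref{lem:apriori} and \ref{lem:constants}(iii), the compact operator $S'(u_*)$ has an eigenvalue of modulus greater than $1$. We first show that some solution in $H_K$ does not converge to $u_*$.

Write $H_K=H^+\oplus H^-$, where $H^+\ne\{0\}$ is the spectral subspace of the eigenvalues with modulus greater than $1$. There are equivalent norms $\|\cdot\|_\pm$ on $H^\pm$, and numbers $\lambda>\lambda'>1$, such that $S'(u_*)$ expands $H^+$ by a factor of at least $\lambda$ and has norm at most $\lambda'$ on $H^-$. Give $H_K$ the maximum of the two norms, and consider the cone
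\[
\mathcal K=\{\xi:\|\xi^+\|_+\ge\|\xi^-\|_-\}.
\]
Since $S$ is $C^1$, there is a closed ball $\mathcal N$ around $u_*$ with the following property. If two points of $\mathcal N$ have their difference in $\mathcal K$, then so do their images, and the distance grows by a fixed factor greater than $1$. Consequently, two orbits that remain in $\mathcal N$ forever cannot have a nonzero difference in $\mathcal K$.

Suppose that every solution in $H_K$ converges to $u_*$. Then the closed sets
\[
Z_n=\{u_0\in H_K:S^ju_0\in\mathcal N\text{ for all }j\ge n\},\qquad n\geq1,
\]
cover $H_K$. By Baire's theorem, some $Z_n$ has an interior point $u_0$, which we may take in $V$. Differentiating at $u_0$, we find that the range of $(S^n)'(u_0)$ misses the interior of $\mathcal K$, so it is not dense.

On the other hand, the adjoint of $(S^n)'(u_0)$ is the solution operator, from time $n$ to time $0$, of
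\[
-\zeta_t+\nu A\zeta=\Pi\big((\nabla\zeta+\nabla\zeta^T)u\big),
\]
where $\Pi$ is the Leray projection and $u(t)=S(t)u_0$. The $L^2$ norm of the right side is at most $C\|u\|_{L^\infty}|\nabla\zeta|$, and $\|u\|_{L^\infty}\in L^2(0,n)$. Under this condition the backward uniqueness theorem \cite{BT}, \cite[Section III.6]{Te} shows that the adjoint is injective. Hence the range is dense, a contradiction.

Let $u$ be a solution in $H_K$ that does not converge to $u_*$. Write $u=(\bar u(y,t),0)+\tilde u$, where the bar denotes the average in $x$. Then
\[
\bar u_t-\nu\bar u_{yy}=F-\partial_y\overline{\tilde u_1\tilde u_2}.
\]
If $|\tilde u|\to0$, then $\tilde u\to0$ in $L^4$, since $u$ is bounded in $V$. The last equation would then give $u\to u_*$. Therefore $|\tilde u|\not\to0$.

Now $\tilde u$ is the average over $b\in[0,2\pi]$ of $u-u(\cdot+b,\cdot)$. By dominated convergence, there is $b$ such that the solution $v=u(\cdot+b,\cdot)$ satisfies $|u-v|\not\to0$. Finally, the modes of $u$ with $|\bk|<K$ do not depend on $x$, so $P_Ku=P_Kv$.
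\end{proof}

It remains to produce forces with layers. Smooth, compactly supported functions with integral zero are dense in $L^2(0,\infty)$. So there are odd functions $\cV\in C_c^\infty(\R\setminus\{0\})$ with $\|\cV'-\cB'\|_{L^2(\R)}$ as small as we wish. By \eqref{mult} and $\cV(0)=\cB(0)$, we can fix one that is $(R,\eta/2)$-admissible on every sufficiently long circle.

For large $K$ and $r=\kappa_*/K$, let $F_K$ be the $2\pi$-periodic function equal to $-\cV''(y/r)$ on $[-\pi,\pi]$. The corresponding $U$ is $r^2\cV(y/r)$. By scaling and interpolation,
\begin{equation}\label{jet}
\|F_K\|_{L^2}=\|\cV''\|_{L^2}\,r^{1/2},\qquad\|F_K\|_{H^s}\le Cr^{1/2-s}\quad(0\le s\le1).
\end{equation}

\begin{theorem}\label{thm:smooth}
There is $c_0>0$ such that, for every $\nu>0$ and every sufficiently large $G_0$, there is a smooth time-independent force with $G\le G_0$ for which \eqref{nse} has two distinct stationary solutions with the same first $c_0G_0^{4/5}$ modes. In particular,
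\[
m(f,\nu)\ge c_0G_0^{4/5}.
\]
\end{theorem}

\begin{proof}
For large $K$, the function $F_K$ has an odd $(K,1)$-layer. Theorem~\ref{thm:inverse} gives a viscosity with $\nu^2=r^3/a$, where $a\in[a_0,a_1]$, and stationary solutions $u\ne v$ with $P_Ku=P_Kv$. By \eqref{jet},
\[
G=\frac{a\,|f|}{r^3}\le CK^{5/2}.
\]
Take $K=\lfloor(G_0/C)^{2/5}\rfloor$ and apply Fact~\ref{fact}. The scaling $(u,f,\nu)\mapsto(\lambda u,\lambda^2f,\lambda\nu)$ preserves $G$ and stationary solutions, so the viscosity may be prescribed.
\end{proof}

We now fix the force and let the viscosity tend to zero. Let $\mathcal F^s$ be the space of mean-zero functions $F\in H^s(\R/2\pi\Z)$. Let $\mathcal F^s_{\rm odd}$ be the closed subspace of odd $F$ for which $U'(0)=0$.

\begin{theorem}\label{thm:fixed}
Let $0\le s<\frac12$, and let $\varrho$ be a positive function with $\varrho(G)\to0$ as $G\to\infty$. For every $F$ in a dense $G_\delta$ subset of $\mathcal F^s$, there are viscosities $\nu_n\to0$ such that, with $f=(F,0)$ and $G_n=|f|/\nu_n^2$,
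\begin{equation}\label{main}
m(f,\nu_n)\ge\varrho(G_n)\,G_n^{4/(5+2s)}.
\end{equation}
The same is true in $\mathcal F^s_{\rm odd}$, and there the two solutions responsible for \eqref{main} may be taken to be stationary.
\end{theorem}

\begin{proof}
For $n\ge1$, let $\mathcal O_n$ be the set of $F\in\mathcal F^s$ that have a $(K,\epsilon r^{s-1/2})$-layer, for some $K\ge n$ and $\epsilon\in(0,1)$ satisfying
\begin{equation}\label{slow}
n\varrho(G)\le\epsilon\quad\text{for all }G\ge K .
\end{equation}
For fixed $K,\epsilon,y_0,U_0$, the profile $\cU\in H^2$ depends continuously on $F$. Admissibility is an open condition by \eqref{mult}, so $\mathcal O_n$ is open.

To see that $\mathcal O_n$ is dense, let $\tilde F$ be smooth, let $\tilde U$ be the corresponding velocity profile, and let $y_0$ be a critical point of $\tilde U$. Given $\epsilon\in(0,1)$, put $\sigma=\epsilon r^{s-1/2}$ and
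\[
F=\tilde F+\sigma F_K(\cdot-y_0).
\]
By \eqref{jet}, $\|F-\tilde F\|_{H^s}\le C\epsilon$. With $U_0=\tilde U(y_0)$, the profile of $F$ is $\cU=\cV+\mathcal R$, where
\[
\mathcal R(Y)=\frac{\tilde U(y_0+rY)-\tilde U(y_0)}{\sigma r^2}.
\]
Since $\tilde U'(y_0)=0$,
\[
\|\mathcal R''\|_{L^\infty}\le\frac{\|\tilde F\|_{L^\infty}}\sigma,\qquad\sup_{|Y|\le2R}|\mathcal R|\le\frac{2R^2\|\tilde F\|_{L^\infty}}\sigma .
\]
Because $s<\frac12$, we have $\sigma\to\infty$ as $K\to\infty$. So for large $K$ the profile is admissible, \eqref{slow} holds, and $F\in\mathcal O_n$. As $\epsilon$ is arbitrary, $\mathcal O_n$ is dense.

By Baire's theorem, $\bigcap_n\mathcal O_n$ is a dense $G_\delta$ set. Let $F$ belong to it. Then $F\ne0$, because constant profiles are not admissible. For each $n$, take $K$ and $\epsilon$ from the definition of $\mathcal O_n$. Lemma~\ref{lem:instability} gives $\nu_n$ with $m(f,\nu_n)\ge K^2$, and
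\[
G_n=\frac{a\,|f|}{\sigma r^3}=\frac{a\,|f|}{\epsilon}\Big(\frac K{\kappa_*}\Big)^{(5+2s)/2},\qquad a\in[a_0,a_1].
\]
In particular $\nu_n\to0$, and $G_n\ge K$ for large $n$. Put $\gamma=4/(5+2s)<1$. For some $c_F>0$ independent of $n$, we obtain from \eqref{slow} that
\[
K^2\ge c_F(\epsilon G_n)^\gamma\ge c_F\,\epsilon\,G_n^\gamma\ge c_F\,n\,\varrho(G_n)\,G_n^\gamma
\]
for all large $n$. Discarding finitely many terms gives \eqref{main}.

In $\mathcal F^s_{\rm odd}$, define $\mathcal O_n$ using odd layers and take $y_0=0$. Smooth functions are dense in this space, and it contains $F_K$ because $\cV'(0)=0$. The same argument applies, with Theorem~\ref{thm:inverse} in place of Lemma~\ref{lem:instability}.
\end{proof}

\begin{corollary}
For a generic $F\in\mathcal F^0$, there is a sequence $\nu\to0$ along which
\[
m(f,\nu)\ge\frac{G^{2/15}}{(\log G)^2}\,\max\{1,\dim\mathcal A\}.
\]
\end{corollary}

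\begin{proof}
Take $s=0$ and $\varrho(G)=1/\log(2+G)$ in Theorem~\ref{thm:fixed}, and compare with \eqref{cft}.
\end{proof}

\begin{remark}
The solutions in Theorem~\ref{thm:smooth} lie on $\mathcal A$, so the attractor is not a graph over its first $c_0G_0^{4/5}$ modes. Their difference changes sign under translation by $\pi/K$ in $x$, so they also have the same average over every coordinate square of side $2\pi/K$. The lower bound therefore holds for determining volume elements as well. It also holds for every data assimilation algorithm that uses either kind of data.
\end{remark}

The same flows contradict the corresponding count in three dimensions. Let $\varepsilon$ be the mean rate of energy dissipation, and let $k_d=(\varepsilon/\nu^3)^{1/4}$ be Kolmogorov's wave number. The Landau--Lifshitz prediction is $k_d^3$ degrees of freedom; see \cite{CFMT}.

\begin{corollary}
On $(\R/2\pi\Z)^3$ there are pairs of distinct smooth stationary solutions, with the same force and viscosity and with $k_d$ arbitrarily large, whose first $ck_d^4$ modes coincide. Here $c>0$ is an absolute constant, and $k_d$ may be computed from either solution.
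\end{corollary}

\begin{proof}
Regard the solutions in the proof of Theorem~\ref{thm:smooth} as independent of the third coordinate. The laminar flow is $u_*=((\nu a/r)\cV(y/r),0)$, so $|\nabla u_*|^2$ is comparable to $\nu^2K^3$. For small $p$, the same holds for $u$ and $v$ by Theorem~\ref{thm:inverse}. Thus $k_d^4$ is comparable to $K^3$, which is the order of the number of wave vectors in $\Z^3$ with $|\bk|<K$.
\end{proof}

\section{Optimality of the Exponents for Periodic Patterns}\label{sec:sharp}

All our pairs of solutions have period $2\pi/K$ in $x$ and agree on the modes $|\bk|<K$. Within this class the exponents cannot be improved.

\begin{theorem}\label{thm:upper}
Let $K\ge2$ be an integer, and let $u$ and $v$ be solutions of \eqref{nse} with period $2\pi/K$ in $x$.
\begin{enumerate}
\item[(i)] For any force, if $K^2\ge CG^{4/5}$ and $|P_K(u-v)|\to0$, then $|u-v|\to0$.
\item[(ii)] If $f=(F,0)$ with $F\in\mathcal F^s$, $0\le s<\frac12$, and
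\[
K^2\ge C_s\big(\|F\|_{H^s}/\nu^2\big)^{4/(5+2s)},
\]
then $u$ and $v$ both converge to the laminar flow.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w=u-v$, and let $\theta$ and $\omega$ be the vorticities of $w$ and $u$. For $t>0$,
\begin{equation}\label{enstrophy}
\frac12\frac d{dt}|\theta|^2+\nu|\nabla\theta|^2=-\int_\Omega(w\cdot\nabla\omega)\,\theta .
\end{equation}

(i) The sum of $|\bk|^{-4}$ over $\bk\in K\Z\times\Z$ with $|\bk|\ge K$ is at most $CK^{-3}$. By the Cauchy--Schwarz inequality,
\[
\|w\|_{L^\infty}\le CK^{-3/2}|\nabla\theta|+C_K|P_Kw|.
\]
We also have $|\nabla\omega|=|Au|$ and $|\nabla\theta|^2\ge K^2|\theta|^2-K^4|P_Kw|^2$. Using Young's inequality in \eqref{enstrophy}, we obtain
\[
\frac d{dt}|\theta|^2+\Big(\nu K^2-\frac{C|Au|^2}{\nu K^3}\Big)|\theta|^2\le\nu K^4|P_Kw|^2+2C_K|P_Kw|\,|Au|\,|\theta| .
\]
By \eqref{avg}, the averages of the right side over intervals of length $1/\nu$ tend to zero. The lower limit of the averages of the coefficient is at least $\nu K^2-2C\nu G^2K^{-3}$, which is positive when $K^5>2CG^2$. The generalized Gr\"onwall lemma gives $|\theta|\to0$.

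(ii) It suffices to take $u=u_*$. The right side of \eqref{enstrophy} is then $\pm\nu^{-1}\int_\Omega Fw_2\theta$. Since $w_2$ has mean zero in $x$, we may replace $\theta$ by its part $\tilde\theta$ with mean zero in $x$. Both $w_2$ and $\tilde\theta$ contain only modes with $|k_1|\ge K$. Hence
\[
|\tilde\theta|\le K^{-1}|\nabla\theta|,\qquad|w_2|\le K^{-2}|\nabla\theta|,\qquad\sup_y\|w_2(\cdot,y)\|_{L^2}\le CK^{-3/2}|\nabla\theta|,
\]
where the last bound uses Agmon's inequality in $y$. Split $F=F^{\rm lo}+F^{\rm hi}$ at frequency $K$. Then
\[
\|F^{\rm lo}\|_{L^\infty}\le C_sK^{1/2-s}\|F\|_{H^s},\qquad\|F^{\rm hi}\|_{L^2}\le K^{-s}\|F\|_{H^s}.
\]
It follows that
\[
\Big|\int_\Omega Fw_2\theta\Big|\le C_sK^{-5/2-s}\|F\|_{H^s}|\nabla\theta|^2 .
\]
Under the stated condition on $K$, with a large enough constant, this is at most $\frac12\nu^2|\nabla\theta|^2$. So $|\theta|$ decays exponentially.
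\end{proof}

\section{Conclusions}

For time-independent forces, the number of determining modes is not bounded by $G^{2/3}$ times any power of $\log G$. It can exceed the dimension of the attractor by a power of $G$, even for a fixed force in the limit of vanishing viscosity. The gap noted in \cite{IT} is therefore a property of the equations. The conjectured $G^{2/3}$ bound is false when it is read as a statement about all solutions with a given steady force. Our flows have spatially intermittent enstrophy dissipation, so there is no conflict with the estimates proved in \cite{CD}.

We have not found the exact growth rate. By Theorem~\ref{thm:smooth} and \cite{JT}, the largest value of $m$ over time-independent forces with Grashof number at most $G$ lies between $cG^{4/5}$ and $CG$. Theorem~\ref{thm:upper} shows that a larger lower bound would require solutions without the periodicity used here. Our exponent for a fixed force decreases to $2/3$ as $s\to\frac12$, so we also leave open whether Kraichnan's count holds for each fixed smooth force.

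\appendix
\section{Proof of Lemma~\ref{lem:rayleigh}}

\begin{proof}
Let $\theta=(D+i\kappa a\cB)^{-1}\delta_1$, so that $h_1=i\kappa aD^{-1}\theta$. For $l=\pm1$,
\[
h_1(l)=i\kappa a\int_\R g_l\theta\,dY,\qquad g_l(Y)=\frac{e^{-\kappa|Y-l|}}{2\kappa}.
\]
Put $\rho=(\kappa^2+\kappa a)^{1/2}$. We have $\alpha=h_1(1)$, $\beta=\overline{h_1(-1)}$ and $\rho^2\ge a/2$. So it is enough to show that $|h_1(l)-g_l(1)|\le C/\rho$.

On $J=(\frac12,\frac32)$ we have $\cB\ge\frac12$. Let $\Theta\in H^1_0(J)$ solve $(D+i\kappa a\cB)\Theta=\delta_1$, and let $\mu(Y)=e^{b\rho|Y-1|}$, where $b>0$ is a small absolute constant. Test the equation with $(1-i)\mu^2\bar\Theta$ and take real parts:
\[
\int_J\mu^2\big(|\Theta'|^2+(\kappa^2+\kappa a\cB)|\Theta|^2\big)\le\sqrt2\,|\Theta(1)|+2\sqrt2\,b\rho\int_J\mu^2|\Theta'||\Theta| .
\]
For small $b$ the last term is absorbed on the left. Setting $Q^2=\|\mu\Theta'\|_{L^2}^2+\rho^2\|\mu\Theta\|_{L^2}^2$, we get
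\[
Q^2\le C|\Theta(1)|\le C\rho^{-1/2}Q .
\]
Thus $Q\le C\rho^{-1/2}$. Since $\|\mu^{-1}\|_{L^2}\le C\rho^{-1/2}$,
\begin{equation}\label{L1}
\|\Theta'\|_{L^1}\le C\rho^{-1},\qquad\|\Theta\|_{L^1}\le C\rho^{-2}.
\end{equation}

Let $\chi\in C_c^\infty(J)$ equal $1$ on $[\frac34,\frac54]$. On $\R$,
\[
(D+i\kappa a\cB)(\chi\Theta-\theta)=-2\chi'\Theta'-\chi''\Theta,
\]
and the right side has $L^2$ norm at most $Ce^{-b\rho/4}$. By \eqref{coercive}, $\|\chi\Theta-\theta\|_{L^2}\le Ce^{-b\rho/4}$. Therefore
\begin{equation}\label{cut}
\Big|h_1(l)-i\kappa a\int_J\chi g_l\Theta\Big|\le C\rho^2e^{-b\rho/4}\le\frac C\rho .
\end{equation}

Finally, test the equation for $\Theta$ with $\psi=\chi g_l/\cB$, which satisfies $|\psi|\le C/\kappa$ and $|\psi'|\le C$. This gives
\[
i\kappa a\int_J\chi g_l\Theta=g_l(1)-\int_J\big(\Theta'\psi'+\kappa^2\Theta\psi\big).
\]
By \eqref{L1}, the last integral is at most $C\rho^{-1}+C\kappa\rho^{-2}\le C/\rho$ in absolute value. Together with \eqref{cut}, this proves the lemma.
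\end{proof}

\begin{thebibliography}{99}

\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. 24 (2014), 277--304.

\bibitem{BT} C. Bardos and L. Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. 50 (1973), 10--25.

\bibitem{BH} A. Biswas and J. Hudson, \emph{Determining the viscosity of the Navier--Stokes equations from observations of finitely many modes}, arXiv preprint, November 2022.

\bibitem{CD} A. Cheskidov and M. Dai, \emph{The number of degrees of freedom for the 2D Navier--Stokes equation: a connection with Kraichnan's theory of turbulence}, arXiv:2112.11606.

\bibitem{CFMT} P. Constantin, C. Foias, O. P. Manley and R. Temam, \emph{Determining modes and fractal dimension of turbulent flows}, J. Fluid Mech. 150 (1985), 427--440.

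\bibitem{CFT} P. Constantin, C. Foias and R. Temam, \emph{On the dimension of the attractors in two-dimensional turbulence}, Physica D 30 (1988), 284--296.

\bibitem{DR} P. G. Drazin and W. H. Reid, \emph{Hydrodynamic Stability}, Cambridge University Press, 1981.

\bibitem{FJKT} C. Foias, M. S. Jolly, R. Kravchenko and E. S. Titi, \emph{A determining form for the 2D Navier--Stokes equations: the Fourier modes case}, arXiv:1208.5134.

\bibitem{FMTT} C. Foias, O. P. Manley, R. Temam and Y. M. Treve, \emph{Asymptotic analysis of the Navier--Stokes equations}, Physica D 9 (1983), 157--188.

\bibitem{FP} C. Foias and G. Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova 39 (1967), 1--34.

\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

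\bibitem{IT} A. A. Ilyin and E. S. Titi, \emph{Sharp estimates for the number of degrees of freedom for the damped-driven 2D Navier--Stokes equations}, J. Nonlinear Sci. 16 (2006), 233--253; arXiv:math/0507327.

\bibitem{JT} D. A. Jones and E. S. Titi, \emph{Upper bounds on the number of determining modes, nodes, and volume elements for the Navier--Stokes equations}, Indiana Univ. Math. J. 42 (1993), 875--887.

\bibitem{Kr} R. H. Kraichnan, \emph{Inertial ranges in two-dimensional turbulence}, Phys. Fluids 10 (1967), 1417--1423.

\bibitem{Liu} V. X. Liu, \emph{A sharp lower bound for the Hausdorff dimension of the global attractors of the 2D Navier--Stokes equations}, Comm. Math. Phys. 158 (1993), 327--339.

\bibitem{MSW} V. R. Martinez, S. Strikwerda and X. Wan, \emph{Excitation and identifiability in the 2D Navier--Stokes equations}, arXiv:2609.31230.

\bibitem{MS} L. D. Meshalkin and Ya. G. Sinai, \emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech. 25 (1961), 1700--1705.

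\bibitem{Ra} Lord Rayleigh, \emph{On the stability, or instability, of certain fluid motions}, Proc. London Math. Soc. 11 (1880), 57--70.

\bibitem{Te} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\bibitem{Yu} V. I. Yudovich, \emph{Example of the generation of a secondary stationary or periodic flow when there is loss of stability of the laminar flow of a viscous incompressible fluid}, J. Appl. Math. Mech. 29 (1965), 527--544.

\end{thebibliography}

\end{document}
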